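\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\sS}{\mathsf S}
\newcommand{\wC}{\widetilde C}
\newcommand{\tx}{\widetilde x}
\newcommand{\ty}{\widetilde y}
\newcommand{\etaP}{\widehat\eta_P}
\newcommand{\II}{\mathit{II}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Prym maps and the rank of the second fundamental form]{A Prym bidifferential for arbitrary coverings and the rank of the second fundamental form}
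\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biswas, Colombo, Frediani and Ghigi proved that the dual second fundamental form of the Prym map of \'etale double covers is multiplication by a twisted bidifferential, and deduced that it is injective. We extend the formula to coverings of any degree, genus and ramification; the product is then followed by a trace. Injectivity can now fail. It is replaced by a maximal rank theorem, valid for every irreducible subvariety $Z$ of $\cA_p$ that lies in no proper special subvariety: at a general point the dual second fundamental form of $Z$ is injective if $\dim Z\geq p$, and surjective if $\dim Z<p$. For example, take a general covering of degree $d\geq 3$ of a curve of genus $g\geq 5$, with monodromy $S_d$ and $n>0$ branch points, all simple. Then the dual second fundamental form of the Prym map is injective if $n\geq 2(d-4)(g-1)$, and surjective with nonzero kernel otherwise.
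\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $f:\wC\to C$ be a covering of degree $d\geq 2$ between connected smooth complex projective curves. Write $g$ for the genus of $C$ and $D$ for the reduced branch divisor, and put $n=\deg D$. We assume that $2g-2+n>0$ and that the Prym variety $P$ of $f$ has dimension $p\geq 1$. The covering deforms together with the pair $(C,D)$. This gives the Prym map
$$\cP:\mathcal T_{g,n}\longrightarrow \cH_p$$
from Teichm\"uller space to Siegel space. The closure of its image in $\cA_p$ is the \emph{Prym locus} of $f$ (see Section \ref{prym}).

The cotangent space of $P$ is the kernel $W_f$ of the trace $\Tr:H^0(K_{\wC})\to H^0(K_C)$. The codifferential of $\cP$ is
\begin{equation}\label{mu}
\Sym^2W_f\longrightarrow H^0(C,K_C^{\otimes 2}(D)),\qquad \omega\cdot\omega'\longmapsto \Tr(\omega\omega').
\end{equation}
Let $I_2(f)$ be its kernel. The second fundamental form of $\cP$ for the Siegel metric is dual to a linear map
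$$\rho_P: I_2(f)\longrightarrow \Sym^2H^0(C,K_C^{\otimes 2}(D)).$$

For \'etale double covers, $\rho_P$ was identified in \cite{CF1} with one of the Hodge--Gaussian maps of \cite{CPT}. The first main theorem of Biswas, Colombo, Frediani and Ghigi \cite{BCFG} describes it as multiplication by a twisted bidifferential, for $g\geq 7$ and at points where the Prym map is an embedding. The model for that result is the formula of \cite{CFG} for the Torelli map, which involves a canonical bidifferential $\eta_C$ on $C\times C$. For an arbitrary covering set
$$\etaP=\eta_{\wC}-\frac1d\,(f\times f)^*\eta_C ,$$
and view the elements of $I_2(f)$ as holomorphic bidifferentials on $\wC\times\wC$.

\begin{theorem}[Theorem \ref{trace}]\label{A}
For every covering $f$ and every $Q\in I_2(f)$,
$$\rho_P(Q)=\Tr_{f\times f}(Q\cdot\etaP).$$
\end{theorem}

When $d=2$ the trace is just a constant factor. So the formula of \cite{BCFG}, and its corollary that $\rho_P$ is injective, hold for all double covers. Ramified double covers and families of abelian covers were studied earlier in \cite{CF2} and \cite{Fr}, by means of quadrics containing the canonical model of $\wC$. For $d>2$ an element of $I_2(f)$ need not be such a quadric, and the poles of $Q\cdot\etaP$ then cancel only in the trace.

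Theorem \ref{A} has a short proof, based on Schiffer's classical variational formulas. Most of the paper deals with a question that it leaves open: the trace has a large kernel, so what is the rank of $\rho_P$? The answer turns out not to be specific to Prym loci. Call an irreducible algebraic subvariety of $\cA_p$ \emph{Hodge generic} if it lies in no proper special subvariety. The second fundamental form is only real analytic, so in statements about its rank ``general'' means outside a nowhere dense real analytic subset of the smooth locus.

\begin{theorem}[Theorem \ref{rank}]\label{B}
Let $Z\subset\cA_p$ be a Hodge generic subvariety of dimension $m\geq 1$. At a general point of $Z$ the dual second fundamental form
$$\rho: N^*_{Z/\cA_p}\longrightarrow\Sym^2T^*_Z$$
has maximal rank. It is injective if $m\geq p$, and it is surjective if $m<p$.
\end{theorem}

Consequently, an irreducible subvariety of positive dimension has generically injective $\rho$ if and only if it is Hodge generic of dimension at least $p$ (Corollary \ref{iff}). Theorem \ref{B} is false without Hodge genericity. Its analogue for the third fundamental form is false as well (Remarks \ref{r1} and \ref{r2}).

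The injective case rests on a consequence of the Ax--Schanuel theorem \cite{MPT} that goes back to Andr\'e, Corvaja, Zannier and Gao \cite{ACZ}. The surjective case needs more. We show that the tangent space of $Z$, seen as a space of quadrics, is spanned by a regular sequence. We then split off its degenerate part, and control that part through the Hessian of a discriminant.

Applied to Prym loci, Theorem \ref{B} gives the following.

\begin{theorem}[Theorem \ref{prymrank}]\label{Cthm}
Assume that the monodromy group of $f$ is $2$-transitive and that one of the following holds:
\begin{enumerate}
\item[(a)] some local monodromy of $f$ is a transposition;
\item[(b)] $f$ is \'etale and $g\geq 2d$;
\item[(c)] $g\geq d^2$.
\end{enumerate}
Then the second fundamental form of the Prym locus has maximal rank at a general point. Assume also that $(d-2)(g-1)\geq 4$. Then, for a general deformation of $f$, the map $\rho_P$ is injective if $p\leq 3g-3+n$, and is surjective with nonzero kernel otherwise.
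\end{theorem}

For simply branched coverings the inequality $p\leq 3g-3+n$ reads $n\geq 2(d-4)(g-1)$. In case (b), the injectivity found in \cite{BCFG} persists exactly for $d\leq 4$, and $\rho_P$ is surjective for $d\geq 5$. Cases (b) and (c) use the monodromy theorem of Landesman, Litt and Sawin \cite{LLS}. If $g\geq 2$ and the monodromy group is not $2$-transitive, then $\rho_P$ is never injective (Remark \ref{r1}). Its exact rank in that case is not determined here.

The paper is arranged as follows. Section \ref{s2} fixes notation and recalls Schiffer variations and the Ax--Schanuel theorem. Section \ref{s3} proves the trace formula, and extends the projective structure of \cite{BCFG} to all \'etale coverings. Section \ref{s4} is purely algebraic and contains two results on systems of quadrics. They are used in Section \ref{s5} to prove Theorem \ref{B}. Section \ref{s6} returns to Prym loci.

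\section{Preliminaries}\label{s2}

\subsection{Second fundamental form in Siegel space}

Let $W=\C^p$, and let $\sS=\Sym^2W^*$ be the space of symmetric $p\times p$ matrices. For $\xi\in\sS$ and $\phi,\psi\in W$ we have $\xi\phi\in W^*$, and we write $\xi(\phi,\psi)=\phi^t\xi\psi$. The Siegel space $\cH_p\subset\sS$ is defined by $Y:=\operatorname{Im}\tau>0$. Its metric is $\tr(Y^{-1}\xi Y^{-1}\overline\zeta)$, and we normalise the K\"ahler form as $\omega_S=-i\,\partial\overline\partial\log\det Y$. Since $\partial_\xi Y^{-1}=\frac i2Y^{-1}\xi Y^{-1}$, the Chern connection is
$$\nabla_\xi\zeta=\partial_\xi\zeta+\tfrac i2\,(\xi Y^{-1}\zeta+\zeta Y^{-1}\xi).$$

Consider a holomorphic map from a manifold to $\cH_p$, and let $T\subset\sS$ be the image of its differential at a point. The ordinary second derivative, taken modulo $T$, is a well defined symmetric bilinear map $\II_0$ with values in $\sS/T$. For a symmetric matrix $c$ put
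\begin{equation}\label{IIc}
\II_c(\xi,\zeta)=\II_0(\xi,\zeta)+\xi c\,\zeta+\zeta c\,\xi \pmod T,
\end{equation}
where in the last two terms tangent vectors stand for their images in $\sS$. The second fundamental form for the Siegel metric is
\begin{equation}\label{siegel}
\II=\II_c\qquad\text{with}\qquad c=\tfrac i2Y^{-1}=(\overline\tau-\tau)^{-1}.
\end{equation}
For a covector $Q$ that kills $T$ we set $\rho(Q)=\frac12\langle Q,\II\rangle$. The map need not be an immersion.

\subsection{Prym map}\label{prym}

There is an orthogonal decomposition
$$H_1(\wC,\Q)=\ker f_*\oplus f^*H_1(C,\Q).$$
Choose symplectic bases $\{a_j,b_j\}$ of $\ker f_*$ and $\{a'_j,b'_j\}$ of $H_1(C,\Q)$. Complete the first one to a symplectic basis of $H_1(\wC,\Q)$ by the classes $\frac1df^*a'_j$ and $f^*b'_j$. The normalised differentials of $\wC$ then consist of a basis $\omega=(\omega_1,\dots,\omega_p)^t$ of $W_f$ and of the pullbacks of the normalised differentials of $C$. The period matrix of $\wC$ is block diagonal, with blocks $\tau$ and $d\cdot\tau_C$. The Prym map is $\cP=\tau$.

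The matrix $\tau$ defines a principally polarized abelian variety isogenous to $P$. A subgroup of finite index of the mapping class group preserves the covering and the lattice spanned by the $a_j,b_j$. So $\cP$ descends to a morphism from a finite cover of $\mathcal M_{g,n}$ to $\cA_p$. The Prym locus is the closure of its image. A different basis changes $\cP$ by an isometry of $\cH_p$. We identify $Q=\sum Q_{jk}\,\omega_j\otimes\omega_k\in\Sym^2W_f$ with the covector $\xi\mapsto\frac1{2\pi i}\sum Q_{jk}\xi_{jk}$.

\subsection{Bidifferentials and Schiffer variations}

The facts in this subsection are classical; see \cite{Fay}, \cite{SS}, \cite{Wo}. Let $R$ be a compact Riemann surface with a rational symplectic basis, normalised differentials $\omega_R$ and period matrix $\tau_R$. Let $B_R$ be the symmetric bidifferential with vanishing $a$-periods whose only singularity is a double pole $dx\,dy/(x-y)^2$ on the diagonal. The $b$-periods of $B_R(x,\cdot)$ are $2\pi i\,\omega_R(x)$. Put
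\begin{equation}\label{eta}
\eta_R(x,y)=B_R(x,y)-\pi\,\omega_R(x)^t(\operatorname{Im}\tau_R)^{-1}\omega_R(y).
\end{equation}
Comparing periods shows that the class of $\eta_R(x,\cdot)$ has type $(0,1)$. So $\eta_R$ is independent of the basis, and it is the form of \cite{CFG} up to normalisation.

Let $z$ be a coordinate centred at $x\in R$. The Schiffer variation at $x$ replaces a small disc around $x$ by a disc with coordinate $z-t/z$. A holomorphic family of differentials has the form $\varphi_t=dF_t(z-t/z)$ near the boundary of the disc. Its derivative at $t=0$ is there equal to $d(\dot F(z)-F_0'(z)/z)$. Hence, if the $a$-periods of $\varphi_t$ are constant,
\begin{equation}\label{schiffer}
\dot\varphi=\varphi(x)\,B_R(x,\cdot).
\end{equation}
Here and below, forms are evaluated at $x$ in the coordinate $z$.

For $x\in C\setminus D$ let $\xi_x$ be the tangent vector to $\mathcal T_{g,n}$ given by this variation. We normalise Serre duality so that $\xi_x$ acts on $H^0(K_C^{\otimes2}(D))$ by evaluation at $x$.

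\subsection{The Ax--Schanuel theorem}

We use the following case of \cite[Theorem 1.1]{MPT}.

\begin{theorem}[Mok, Pila, Tsimerman]\label{AS}
Let $\mathcal V\subset\sS\times\cA_p$ be an irreducible algebraic subvariety, and let $U$ be an irreducible component of its intersection with the graph of $\cH_p\to\cA_p$. If $\dim U>\dim\mathcal V-\dim\cA_p$, then the image of $U$ in $\cA_p$ lies in a proper weakly special subvariety.
\end{theorem}

Let $Z\subset\cA_p$ be Hodge generic of dimension $m\geq 1$. Let $X\subset\cH_p$ be a connected open piece of the smooth locus of the preimage of $Z$. Part (2) of the next lemma is essentially contained in \cite{ACZ}.

\begin{lemma}\label{ASlemma}
\begin{enumerate}
\item $X$ is Zariski dense in $\sS$.
\item Let $m\geq p$ and $\phi\in W\setminus\{0\}$. For general $\tau\in X$, the map $T_\tau X\to W^*$, $\xi\mapsto\xi\phi$, is surjective.
\item Let $m<p$, and let $M\subset X\times(W\setminus\{0\})$ be a connected complex submanifold whose projection to $X$ is a submersion. Then
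$$\Pi:M\longrightarrow W\oplus W^*,\qquad \Pi(\tau,\phi)=(\phi,\tau\phi),$$
is an immersion on a dense open subset of $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are countably many special subvarieties. So the points $\tau\in X$ that lie over no proper one are dense. Take such a $\tau$. As the adjoint group of $\mathrm{Sp}_{2p}$ is simple, the only weakly special subvarieties through the image of $\tau$ are that point and $\cA_p$. Let $L\subset\sS$ be an irreducible algebraic subvariety through $\tau$. Theorem \ref{AS} for $L\times Z$ gives
$$\dim_\tau(L\cap X)\leq\max(0,\,m-\codim L).$$
Taking for $L$ a hypersurface proves (1). Now take the affine space $L=\{\tau'\mid\tau'\phi=\tau\phi\}$, which has codimension $p$. If $m\geq p$, the map $\tau\mapsto\tau\phi$ has fibres of dimension $m-p$ at a dense set of points. If $m<p$, a dense set of points of $M$ are isolated in their fibres under $\Pi$. The constant rank theorem yields (2) and (3).
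\end{proof}

\section{The second fundamental form as a trace}\label{s3}

Put $B_P=B_{\wC}-\frac1d(f\times f)^*B_C$. By \eqref{eta} and the block form of the period matrix of $\wC$,
\begin{equation}\label{etaP}
\etaP(\tx,\ty)=B_P(\tx,\ty)-\pi\,\omega(\tx)^tY^{-1}\omega(\ty).
\end{equation}

\begin{theorem}\label{trace}
For every covering $f$ and every $Q\in I_2(f)$ we have $\rho_P(Q)=\Tr_{f\times f}(Q\cdot\etaP)$.
\end{theorem}

\begin{proof}
Take distinct points $x,y\in C\setminus D$ with local coordinates, and pull these coordinates back to $\wC$. All sums below run over $\tx\in f^{-1}(x)$ and $\ty\in f^{-1}(y)$. Perform Schiffer variations in disjoint discs around $x$ and $y$, with parameters $s$ and $t$. Each of them lifts to simultaneous variations at all points of the fibre. By \eqref{schiffer},
$$\partial_s\omega\big|_{s=0}=\sum_{\tx}\omega(\tx)B_{\wC}(\tx,\cdot),\qquad
\partial_t\tau\big|_{t=0}=2\pi i\sum_{\ty}\omega(\ty)\omega(\ty)^t .$$
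The second formula shows that the codifferential of $\cP$ is \eqref{mu}. In the first one $B_{\wC}$ may be replaced by $B_P$, because $\sum_{\tx}\omega(\tx)=0$.

The second formula holds for every small $s$. Differentiating it in $s$ gives
$$\partial_s\partial_t\tau\big|_{s=t=0}=2\pi i\sum_{\tx,\ty}B_P(\tx,\ty)\,\Omega(\tx,\ty),\qquad
\Omega(\tx,\ty):=\omega(\tx)\omega(\ty)^t+\omega(\ty)\omega(\tx)^t .$$
For $c=\frac i2Y^{-1}$, the last two terms of \eqref{IIc} add up to
$$(2\pi i)^2\,\frac i2\sum_{\tx,\ty}\big(\omega(\tx)^tY^{-1}\omega(\ty)\big)\,\Omega(\tx,\ty).$$
By \eqref{etaP} it follows that $\II(\xi_x,\xi_y)$ is the class of $2\pi i\sum\etaP(\tx,\ty)\,\Omega(\tx,\ty)$. Pairing with $\frac12Q$ we obtain
$$\rho_P(Q)(x,y)=\sum_{\tx,\ty}Q(\tx,\ty)\,\etaP(\tx,\ty).$$
Both sides are meromorphic on $C\times C$, so they agree everywhere.
\end{proof}

\begin{corollary}\label{double}
For every double cover, ramified or not, $\rho_P$ is injective.
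\end{corollary}

\begin{proof}
Let $\iota$ be the deck involution. As forms in $\ty$, both $\eta_{\wC}(\tx,\ty)+\eta_{\wC}(\tx,\iota\ty)$ and $(f\times f)^*\eta_C$ have classes of type $(0,1)$, and they have the same principal parts. So they coincide, and $\etaP$ is anti-invariant in each variable. The same is true of $Q$. Hence $Q\cdot\etaP$ descends to $C\times C$, and its trace is $4\,Q\cdot\etaP$. This is nonzero when $Q\neq 0$.
\end{proof}

For an \'etale double cover, the proof shows that $\etaP$ is a constant multiple of the twisted bidifferential of \cite{BCFG}. The projective structure constructed there, following \cite{BCFP}, also extends to higher degree. Let $f$ be \'etale. For nearby points $x,y$ in a coordinate disc, let $x_j,y_j$ be their preimages on the $j$-th sheet. The expansion
$$\frac1{d-1}\sum_{j=1}^d\etaP(x_j,y_j)=\Big(\frac1{(x-y)^2}+\frac16\,\beta_P(x)+O(x-y)\Big)dx\,dy$$
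defines a projective connection $\beta_P$ on $C$.

\begin{proposition}
For \'etale coverings of degree $d$ we have $\overline\partial\beta_P=\frac{6i}{d-1}\,\cP^*\omega_S$.
\end{proposition}

\begin{proof}
The same construction applied to $B_P$ gives a projective connection $\beta_0$ that depends holomorphically on moduli. We have
$$\partial\log\det Y=\frac1{2i}\tr(Y^{-1}d\tau)=\pi\Tr(\omega^tY^{-1}\omega).$$
So \eqref{etaP} gives $\beta_P=\beta_0-\frac6{d-1}\partial\log\det Y$. Now apply $\overline\partial$.
\end{proof}

\section{Regular sequences of quadrics}\label{s4}

Let $T\subset\Sym^2W^*$ be a subspace of dimension $m<p$. Consider the quadratic map
$$q:W\longrightarrow T^*,\qquad q(\phi)(\xi)=\xi(\phi,\phi),$$
and the base locus $\Gamma=q^{-1}(0)$. We say that $T$ is a \emph{complete intersection} if $\dim\Gamma=p-m$. Every subspace of $T$ is then a complete intersection too. By homogeneity and semicontinuity, all fibres of $q$ then have pure dimension $p-m$. In particular $q$ is dominant.

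Call $\phi\in W$ \emph{regular} if $\dim T\phi=m$, that is, if $q$ is a submersion at $\phi$. For $\psi\in W$ put
$$T_\psi=\{\xi\in T\mid\xi\psi=0\},\qquad U_\psi=\{\phi\in W\mid\xi(\phi,\psi)=0\ \text{ for all }\xi\in T\}.$$
Thus $\dim U_\psi=p-m+\dim T_\psi$. In Section \ref{s5} we would like to have regular vectors $\phi,\psi$ with $\phi\in U_\psi$. They need not exist; for instance they do not if $T$ contains a quadric of rank one. The next proposition identifies the obstruction.

\begin{proposition}\label{block}
Let $T$ be a complete intersection. There are canonically determined subspaces $E\subset W^*$ and $T_1\subset T\cap\Sym^2E$, of the same dimension $k\geq 0$, with the following properties.
\begin{enumerate}
\item The quadrics of $T_1$ have no common nonzero zero in $E^*=W/E^\perp$.
\item For general $\psi\in E^\perp$, we have $T_\psi=T_1$, the space $U_\psi$ contains a regular vector, and the projection $U_\psi\to E^*$ is surjective.
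\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal O\subset W\times W$ be the closure of the set of pairs $(\phi,\psi)$ with $\phi$ regular and $\psi\in U_\phi$. It is irreducible of dimension $2p-m$, and it is stable under scaling of either factor. Its second projection is therefore the closed irreducible cone
$$\Psi=\{\psi\mid(0,\psi)\in\mathcal O\}.$$
Let $k=\dim T_\psi$ for general $\psi\in\Psi$. For such $\psi$ the space $U_\psi$ contains a regular vector, so it is the fibre of $\mathcal O$ over $\psi$. Comparing dimensions gives $\dim\Psi=p-k$.

The key step is the following lemma.

\begin{lemma}\label{kills}
For general $\psi\in\Psi$, every $\xi\in T_\psi$ satisfies $\xi\gamma=0$ for all $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{kills}]
Let $V$ be the spectrum of the integral closure of $\C[T^*]$ in $\C(W)$. It is a normal variety, finite over $T^*$, and $q$ factors through a map $\sigma:W\to V$ with irreducible general fibre. Scalar multiplication on $W$ induces automorphisms of $V$. The fibres of $\sigma$ are unions of connected components of fibres of $q$. So they have pure dimension $p-m$, and the cone $\Gamma$ is the fibre through $0$. Since $V$ is normal, Remmert's open mapping theorem shows that $\sigma$ is open in the classical topology.

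It follows that $W\times_VW\to V$ is open, so every component of $W\times_VW$ dominates $V$. The general fibre is irreducible. Hence $W\times_VW$ is irreducible, of dimension $2p-m$. Now $q(\phi+\psi)=q(\phi-\psi)$ exactly when $\psi\in U_\phi$. So
$$\{(\phi,\psi)\mid\sigma(\phi+\psi)=\sigma(\phi-\psi)\}$$
is a closed irreducible set of dimension $2p-m$ on which $\psi\in U_\phi$. It contains $W\times\{0\}$, and therefore it equals $\mathcal O$. Consequently
$$\Psi=\{\psi\mid\sigma(\psi)=\sigma(-\psi)\}.$$
This is the preimage of the fixed locus of $-1$ on $V$. In particular $\Psi$ is a union of fibres of $\sigma$.

Let $\Sigma$ be the closure of $q(\Psi)$. The nonempty fibres of $\Psi\to\Sigma$ have pure dimension $p-m$, so $\dim\Sigma=m-k$. At a general $\psi\in\Psi$, the image of $dq_\psi$ is the annihilator of $T_\psi$. It has dimension $m-k$, and it contains the tangent space of $\Sigma$ at $q(\psi)$. So, on a dense open subset of $\Psi$, the space $T_\psi$ is the conormal space of $\Sigma$ at $q(\psi)$ and depends only on $q(\psi)$. This open subset is dense in the general fibre of $\Psi\to\Sigma$.

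Hence, for general $\psi$, the kernel of any $\xi\in T_\psi$ contains the whole fibre $\sigma^{-1}(\sigma(\psi))$. By scaling, it contains $\sigma^{-1}(\sigma(t\psi))$ for all $t\neq0$. Finally $\sigma(t\psi)\to\sigma(0)$ as $t\to0$, and $\sigma$ is open. So every point of $\Gamma$ is a limit of points of these fibres.
\end{proof}

We return to the proposition. Let $\Psi^0\subset\Psi$ be a dense Zariski open set on which $\dim T_\psi=k$, and let $T_1$ be the span of the spaces $T_\psi$ for $\psi\in\Psi^0$. By continuity, $T_1$ does not change when $\Psi^0$ is shrunk. It is a complete intersection, say of dimension $m_1$. Let $\mathcal O_1$, $\Psi_1$ and $\Gamma_1$ be the objects attached to it.

The set
$$\{(\phi,\psi)\mid\psi\in\Psi^0,\ \xi(\phi,\psi)=0\ \text{ for all }\xi\in T_1\}$$
is a vector bundle of rank $p-m_1+k$ over $\Psi^0$. So it is irreducible of dimension $2p-m_1$. It contains pairs in which $\phi$ is regular for $T$, and hence for $T_1$. Its closure is therefore $\mathcal O_1$, and $\Psi_1=\Psi$.

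Lemma \ref{kills}, applied to $T_1$, now says that $\Gamma_1$ lies in the common kernel of the elements of $T_1$. Thus $\Gamma_1$ is equal to that kernel. Write it as $E^\perp$. Then $\dim E=m_1$, we have $T_1\subset\Sym^2E$, and (1) holds. If $\phi$ is regular for $T_1$ then $T_1\phi=E$. So $\Psi=\Psi_1=E^\perp$. Hence $m_1=k$, and $T_\psi=T_1$ for general $\psi\in E^\perp$.

It remains to prove the last assertion of (2). The restriction of $T$ to $E^\perp$ has dimension at most $m-k$. Its base locus is $\Gamma$, which has codimension $m-k$ in $E^\perp$. So this restriction is a complete intersection of dimension $m-k$, and $\dim(U_\psi\cap E^\perp)=p-m$ for general $\psi\in E^\perp$. Since $\dim U_\psi=p-m+k$, the map $U_\psi\to E^*$ is onto.
\end{proof}

The second result concerns the block $T_1$. It says that its discriminant has nonvanishing Hessian.

\begin{proposition}\label{hessian}
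Let $q_1,\dots,q_k$ be quadratic forms on $\C^k$ with no common nonzero zero, and let $T_1$ be the span of their matrices. A general $\xi\in T_1$ is invertible, and the bilinear form
$$(\zeta,\zeta')\longmapsto\tr(\xi^{-1}\zeta\,\xi^{-1}\zeta')$$
on $T_1$ is nondegenerate.
\end{proposition}

\begin{proof}
Invertibility follows from Bertini's theorem. Use the coordinates $\xi_1,\dots,\xi_k$ on $T_1$ given by the basis $q_j$, and put $\Delta(\xi)=\det\xi$. The bilinear form is the Hessian of $-\log\Delta$. Suppose that it is always degenerate. Then the gradient of $\log\Delta$ is not dominant. Its image is a cone, so there is a nonzero homogeneous polynomial $G$ with $G(\nabla\Delta)=0$.

We first show that
\begin{equation}\label{ann}
G(\partial_\xi)^N\Delta^{-1/2}=0\qquad\text{for some }N.
\end{equation}
By a theorem of Kashiwara \cite[\S5]{Ka}, the module $\mathcal D[s]\Delta^s$ is coherent over the sheaf $\mathcal D$ of differential operators, and its characteristic variety is the closure of $\{(\xi,t\,d\Delta(\xi))\mid \Delta(\xi)\neq0,\ t\in\C\}$. The symbol $G$ vanishes on this variety. So, near the origin, some power $G^N$ is the principal symbol of an operator with holomorphic coefficients that kills $\Delta^s$. Give each $\xi_j$ weight $1$ and each $\partial_{\xi_j}$ weight $-1$. As $\Delta$ is homogeneous, every weight component of the operator kills $\Delta^s$. The component of lowest weight is $G(\partial_\xi)^N$. This proves \eqref{ann}.

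Now consider the finite map $q=(q_1,\dots,q_k):\C^k\to\C^k$, with coordinates $\phi$ on the source and $y$ on the target. The $\mathcal D$-module direct image of the structure sheaf under $q$ is
$$\mathcal G=\C[\phi,\xi]\Big/\sum_{l=1}^k\Big(\partial_{\phi_l}-\sum_j\xi_j\frac{\partial q_j}{\partial\phi_l}\Big)\C[\phi,\xi].$$
Here $\partial_{y_j}$ acts as $\xi_j$, and $y_j$ acts as $q_j-\partial_{\xi_j}$. A finite surjective map from a smooth variety is small. So $\mathcal G$ corresponds, under the Riemann--Hilbert correspondence, to the intermediate extension of a local system with finite monodromy (see \cite[Chapters 7 and 8]{HTT}). Hence $\mathcal G$ is semisimple, and all its nonzero subquotients have full support.

Choose the coordinates $\phi$ so that the identity matrix lies in $T_1$. For $\xi$ near the identity and $u\in\C[\phi,\xi]$, consider the Gaussian integral
$$\int_{\mathbb R^k}u(\phi,\xi)\,e^{-\sum\xi_jq_j(\phi)}\,d\phi .$$
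Integration by parts shows that it depends only on the class of $u$ in $\mathcal G$. We get a homomorphism of modules over the Weyl algebra from $\mathcal G$ to germs of functions of $\xi$, on which $\partial_{y_j}$ acts as $\xi_j$ and $y_j$ acts as $-\partial_{\xi_j}$. It sends $1$ to $\pi^{k/2}\Delta^{-1/2}$. So $\Delta^{-1/2}$ generates a nonzero subquotient of $\mathcal G$. By \eqref{ann}, this subquotient is supported on $G(y)=0$. This is a contradiction.
\end{proof}

\section{The rank of the second fundamental form}\label{s5}

Let $Z\subset\cA_p$ be Hodge generic of dimension $m\geq1$, and let $X\subset\cH_p$ be as in Lemma \ref{ASlemma}. We shrink $X$ when convenient. The first step replaces the Siegel metric by an arbitrary matrix $c$.

\begin{lemma}\label{anyc}
Suppose that $\II_c$ has maximal rank for one point of $X$ and one symmetric matrix $c$. Then $\II$ has maximal rank at a general point of $Z$.
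\end{lemma}

\begin{proof}
In local holomorphic frames, some maximal minor $F(\tau,c)$ of $\II_c$ is not identically zero. It is holomorphic in $\tau$ and polynomial in $c$. Suppose that $F(\tau,(\overline\tau-\tau)^{-1})=0$ for all $\tau\in X$. The function $F(\tau,(\overline{\tau'}-\tau)^{-1})$ on $X\times X$ is holomorphic in $\tau$, is antiholomorphic in $\tau'$, and vanishes on the diagonal. So it vanishes identically.

For fixed $\tau$, the matrices $(\overline{\tau'}-\tau)^{-1}$ with $\tau'\in X$ are Zariski dense by Lemma \ref{ASlemma}(1). Hence $F=0$, a contradiction. By \eqref{siegel}, $\II$ has maximal rank at some point. Since $\II$ is real analytic and the smooth locus of $Z$ is connected, the lemma follows.
\end{proof}

The second step shows that Section \ref{s4} applies. The idea of bounding a cone by isotropy is familiar from the global nilpotent cone \cite{La}.

\begin{proposition}\label{ci}
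If $m<p$, then $T_\tau X\subset\Sym^2W^*$ is a complete intersection for general $\tau\in X$.
\end{proposition}

\begin{proof}
Let $\Gamma_\tau\subset W$ be the base locus of $T_\tau X$, and let $e\geq p-m$ be its dimension for general $\tau$. The analytic set $\{(\tau,\phi)\mid\phi\in\Gamma_\tau\setminus\{0\}\}$ contains a connected manifold $M$ of dimension $m+e$ that maps submersively to $X$.

Denote by $(a,b)$ the coordinates on $W\oplus W^*$. The form $a^tdb-b^tda$ is a primitive of a symplectic form. Its pullback by $\Pi$ is $\phi^t\,d\tau\,\phi$, which vanishes on $M$ by the definition of $\Gamma_\tau$. By Lemma \ref{ASlemma}(3), an open subset of $M$ is immersed as an isotropic submanifold. Hence $m+e\leq p$.
\end{proof}

\begin{theorem}\label{rank}
At a general point of $Z$, the map $\rho$ is injective if $m\geq p$, and surjective if $m<p$.
\end{theorem}

\begin{proof}
Write $T=T_\tau X$, and view elements $\beta\in\Sym^2T$ as symmetric maps $T^*\to T$. For $\phi\in W$ let $A:T\to W^*$ be the map $\xi\mapsto\xi\phi$. We take $c=t\,\phi\phi^t$ with $t\in\C$. Then \eqref{IIc} becomes
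\begin{equation}\label{pencil}
\II_c(\beta)=\II_0(\beta)+2t\,A\beta A^t\pmod T .
\end{equation}
By Lemma \ref{anyc} it suffices to find $\tau$, $\phi$ and $t$ such that this map is surjective when $m\geq p$, and injective when $m<p$.

Suppose first that $m\geq p$. By Lemma \ref{ASlemma}(2) we may assume that $A$ is surjective. Then $\beta\mapsto A\beta A^t$ maps onto $\sS$. So \eqref{pencil} is surjective for large $t$.

From now on let $m<p$. By Proposition \ref{ci}, we may assume that Proposition \ref{block} applies at every $\tau\in X$. The spaces $E$ and $T_1$ depend constructibly on $T$. After shrinking $X$, they form holomorphic vector bundles of rank $k$. Apply Lemma \ref{ASlemma}(3) to
$$M=\{(\tau,\psi)\mid\psi\in E_\tau^\perp\setminus\{0\}\}.$$
We can then fix a point $(\tau,\psi)\in M$ at which $\Pi$ is an immersion and Proposition \ref{block}(2) holds. Write $[w]$ for the image of $w\in W$ in $E^*$.

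\smallskip
\emph{A cubic form on $T_1$.} Lift $\xi\in T_1$ to a tangent vector $(\xi,\dot\psi)$ of $M$, and put $\ell(\xi)=[\dot\psi]$. This does not depend on the lift. If $\ell(\xi)=0$, then $(\xi,0)$ is tangent to $M$, and $d\Pi(\xi,0)=(0,\xi\psi)=0$. So $\xi=0$. Thus $\ell:T_1\to E^*$ is an isomorphism.

For $w\in U_\psi$, the linear form $\alpha\mapsto\alpha(\psi,w)$ on $\sS$ kills $T$. Extend $\zeta\in T_1$ to a local section of the bundle $T_1$. The identity $\zeta\psi=0$ holds on $M$. Differentiating it along $(\xi,\dot\psi)$ gives
\begin{equation}\label{derivative}
\II_0(\xi,\zeta)(\psi,w)=-\zeta(\ell(\xi),[w])\qquad(\xi,\zeta\in T_1,\ w\in U_\psi).
\end{equation}
Identify $E^*$ with $T_1$ by means of $\ell$, and set $h(\zeta,\xi,\theta)=\zeta(\xi,\theta)$. This is symmetric in $\xi$ and $\theta$. By \eqref{derivative} and the surjectivity of $U_\psi\to E^*$, it is also symmetric in $\xi$ and $\zeta$. So $h$ is a symmetric trilinear form.

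Write $h_\theta=h(\theta,\cdot,\cdot):T_1\to T_1^*$. Under our identification, $h_\theta$ is the quadric $\theta\in T_1$ itself. By Propositions \ref{block} and \ref{hessian}, a general $\phi\in U_\psi$ has the following properties: it is regular, $H:=h_{[\phi]}$ is invertible, and the form
\begin{equation}\label{form}
(\theta,\theta')\longmapsto\tr(H^{-1}h_\theta H^{-1}h_{\theta'})
\end{equation}
on $T_1$ is nondegenerate. Fix such a $\phi$. Then $A$ is injective and $A^t\psi=0$. By the symmetry of $h$, the restriction of $A$ to $T_1$ is the isomorphism $H:T_1\to T_1^*=E$.

\smallskip
\emph{Injectivity for large $t$.} Assume that there are $t_\nu\to\infty$ and unit vectors $\beta_\nu$ in the kernel of \eqref{pencil} for $t=t_\nu$. We may suppose that $\beta_\nu\to\beta\neq0$. Dividing by $t_\nu$ shows that
$$\theta:=A\beta A^t\in T .$$
We have $\theta\neq0$ because $A$ is injective. Also $\theta\psi=0$, so $\theta\in T_\psi=T_1$. If $k=0$ this is already a contradiction.

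In general, $A$ is injective and maps $T_1$ onto $E$, while $\theta\in\Sym^2E$. Therefore
$$\beta=H^{-1}h_\theta H^{-1}\in\Sym^2T_1 .$$
Let $w\in U_\psi$. Evaluation at $(\psi,w)$ kills both $T$ and $A\beta_\nu A^t$. So $\II_0(\beta_\nu)(\psi,w)=0$ for all $\nu$. Passing to the limit and using \eqref{derivative}, we get
$$0=\II_0(\beta)(\psi,w)=-\tr(\beta\,h_{[w]})=-\tr(H^{-1}h_\theta H^{-1}h_{[w]}).$$
As $[w]$ is an arbitrary element of $T_1$, this contradicts the nondegeneracy of \eqref{form}. Hence \eqref{pencil} is injective for large $t$.
\end{proof}

\begin{corollary}\label{iff}
Let $Z\subset\cA_p$ be any irreducible subvariety of dimension $m\geq1$. The following are equivalent:
\begin{enumerate}
\item $\rho$ is injective at some smooth point of $Z$;
\item $\rho$ is injective at a general point of $Z$;
\item $Z$ is Hodge generic and $m\geq p$.
\end{enumerate}
\end{corollary}

\begin{proof}
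In view of Theorem \ref{rank}, we only have to show that (1) implies (3). Special subvarieties are totally geodesic. If $Z$ lies in a proper one, then $\rho$ kills the conormal space of that subvariety. If $m<p$, then the conormal space of $Z$ has dimension at least $\binom{m+2}2-m=\binom{m+1}2+1$. This exceeds $\dim\Sym^2T_Z^*$.
\end{proof}

\section{Application to Prym loci}\label{s6}

To apply Theorem \ref{rank} we need to know when a Prym locus is Hodge generic, and what its dimension is.

\begin{lemma}\label{generic}
If the monodromy group of $f$ is $2$-transitive and some local monodromy is a transposition, then the Prym locus is Hodge generic. More precisely, the arc obtained by moving only that branch point lies in no proper complex totally geodesic submanifold of $\cH_p$.
\end{lemma}

\begin{proof}
Let $z$ be a coordinate on $C$ near the branch point, and let $z=b$ be its variable position. Then $w=\sqrt{z-b}$ is a coordinate at the ramification point. Let $\varphi_b$ be a holomorphic family of elements of $W_f$, and write $\varphi_b=dF(w,b)$ locally. The derivative $\dot\varphi$ with respect to $b$, taken at a fixed point of $C$, represents the derivative of the class of $\varphi_b$. It is holomorphic away from $w=0$, and near that point
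$$\dot\varphi=d\Big(F_b-\frac{F_w}{2w}\Big).$$
So $\dot\varphi$ is holomorphic if $\varphi_b$ vanishes at $w=0$. This shows that $d\tau/db$ has rank at most one.

\emph{Claim: if the class of $\varphi_b$ is constant, then $\varphi_b=0$.} In this case $\dot\varphi$ is the differential of a function with at most one simple pole. The curve $\wC$ has positive genus, so $\dot\varphi=0$. Hence $F_b-F_w/2w$ does not depend on $w$. Suppose that $a(b)w^{2j+1}$ is the lowest odd term of $F$ that is not identically zero. It contributes $-(j+\frac12)a(b)w^{2j-1}$, and no other term can cancel this. So $F$ is even in $w$.

Thus the two pullbacks of $\varphi_b$ to $\wC\times_C\wC$ agree on a nonempty open subset of the complement of the diagonal. That complement is irreducible by $2$-transitivity. So $\varphi_b$ is a pullback from $C$. It has trace zero, and the claim follows.

In particular $d\tau/db\neq0$ at some point $b_0$. Use the bounded realisation of $\cH_p$ centred at $\tau(b_0)$. The arc becomes $u(b)$, with $u'(b)=v(b)v(b)^t$ for a nonzero holomorphic vector $v(b)$ near $b_0$. The vectors $v(b)$ span $\C^p$. Otherwise $u(b)\psi$ would be constant for some $\psi\neq0$, which gives a constant class of type $(1,0)$ and contradicts the claim.

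A complex totally geodesic submanifold through the origin is open in a linear space $\mathfrak p$ of symmetric matrices that is closed under $(\xi,\zeta,\theta)\mapsto\xi\overline\zeta\theta+\theta\overline\zeta\xi$. Suppose that it contains the arc. Let $v_1,v_2$ be two values of $v$ near $b_0$, so that $\overline v_1^{\,t}v_2\neq0$. Taking $\xi=\zeta=v_1v_1^t$ and $\theta=v_2v_2^t$ shows that $v_1v_2^t+v_2v_1^t\in\mathfrak p$. Hence $\mathfrak p=\sS$.
\end{proof}

The next lemma is a standard kind of application of the slope inequality.

\begin{lemma}\label{finite}
If $(d-2)(g-1)\geq4$, then the Prym map has discrete fibres.
\end{lemma}

\begin{proof}
Otherwise there is a nonconstant algebraic family of coverings over a curve, with constant Prym variety. After base change it extends to a family of admissible covers over a smooth projective curve. Let $\lambda,\kappa,\delta$ be the usual degrees for the stable model of the family of curves $C$. Let $\widetilde\lambda,\widetilde\kappa,\widetilde\delta$ be those for $\wC$.

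Up to isogeny, the two families of Jacobians differ by a constant factor. So $\widetilde\lambda=\lambda$. If $\lambda=0$, both families are isotrivial, and the covering is constant by the theorem of de Franchis. Hence $\lambda>0$.

The number $\kappa$ is the volume of the relative canonical divisor on any smooth model of the total space. The ramification formula therefore gives $\widetilde\kappa\geq d\kappa$. Above a node of thickness $e$ of the base of an admissible cover there is a node of thickness at least $e/d$. Its vanishing cycle is not contractible if the one below is not. So $\widetilde\delta\geq\delta/d$. By Noether's formula,
$$\kappa+\delta=12\lambda=\widetilde\kappa+\widetilde\delta\geq d\kappa+\delta/d ,$$
that is, $\delta\geq d\kappa$.

The slope inequality $\kappa\geq4(g-1)\lambda/g$ of \cite{CH} and \cite{Xi} gives $\kappa>0$ and $(2g+1)\kappa\geq(g-1)\delta$. Hence $d(g-1)\leq2g+1$, which contradicts the hypothesis.
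\end{proof}

\begin{theorem}\label{prymrank}
Let $f$ have $2$-transitive monodromy and satisfy one of the conditions (a), (b), (c) of Theorem \ref{Cthm}. Then the second fundamental form of the Prym locus has maximal rank at a general point. If moreover $(d-2)(g-1)\geq4$, then at a general point of $\mathcal T_{g,n}$ the map $\rho_P$ is injective for $p\leq3g-3+n$, and is surjective with nonzero kernel for $p>3g-3+n$.
\end{theorem}

\begin{proof}
We check that the Prym locus is Hodge generic. In case (a) this is Lemma \ref{generic}.

For the other cases, write $f_*\Q=\Q\oplus\mathbb V$ on $C\setminus D$. By $2$-transitivity, $\mathbb V$ is absolutely irreducible. It is orthogonal of rank $r=d-1$, and $H^1(P,\Q)$ is the weight one part of $H^1(C\setminus D,\mathbb V)$. The main theorem of \cite{LLS} states the following for such a local system with finite monodromy. If $n=0$ and $g\geq2r+2$, or if $g>\max(2r+1,r^2)$, then the stabiliser of $\mathbb V$ in the mapping class group has Zariski dense image in the symplectic group of this weight one part. These inequalities hold in cases (b) and (c) respectively. A subvariety with Zariski dense monodromy lies in no proper special subvariety.

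The first assertion now follows from Theorem \ref{rank}. If $(d-2)(g-1)\geq4$, then by Lemma \ref{finite} the map $\cP$ is generically an immersion, and the Prym locus has dimension $3g-3+n$. Theorem \ref{rank} and Corollary \ref{iff} give the second assertion.
\end{proof}

We end by showing that two natural strengthenings of these results fail.

\begin{remark}\label{r1}
Suppose that $g\geq2$ and that the monodromy group is not $2$-transitive. Then $\mathbb V$ has nonscalar endomorphisms. They act faithfully on $H^1(P,\Q)$, because every irreducible constituent of $\mathbb V\otimes\C$ contributes to $H^1(P,\C)$, by the Euler characteristic. So the Prym locus is not Hodge generic, and $\rho_P$ is nowhere injective. Thus for $d\geq3$ and $g\geq d^2$ the answer on injectivity is complete: $\rho_P$ is generically injective if and only if the monodromy group is $2$-transitive and $p\leq3g-3+n$.

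Hodge genericity cannot be dropped from Theorem \ref{rank}, even if $\cA_p$ is replaced by the smallest special subvariety containing $Z$. Indeed, let $Z\subset\cA_3\times\cA_3$ be a product of two Hodge generic curves. Its second fundamental form goes from a space of dimension $3$ to one of dimension $10$, and it kills the mixed direction.
\end{remark}

\begin{remark}\label{r2}
The third fundamental form of a Hodge generic subvariety need not have maximal rank. Let $Z\subset\cA_p$, with $p\geq6$, be the threefold obtained by moving three branch points of a hyperelliptic curve of genus $p$. It is Hodge generic by Lemma \ref{generic}.

Use the bounded realisation centred at a general point of $Z$. Iterated holomorphic covariant derivatives at the centre are then ordinary derivatives. We have $\partial_ju=v_jv_j^t$ for $j=1,2,3$, where the $v_j$ are linearly independent because they represent distinct points of a rational normal curve. For $j\neq l$, the equality of mixed derivatives forces $\partial_lv_j=\beta_{jl}v_l$ for some function $\beta_{jl}$. Hence
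$$\partial_j\partial_lu=\beta_{jl}\,(v_jv_l^t+v_lv_j^t),$$
and $\beta_{jl}\neq0$ by Theorem \ref{rank}. Differentiating once more shows that $\partial_1\partial_2\partial_3u$ lies in the span of the second derivatives. So the third fundamental form has a kernel, although its source has dimension $10$ and its target has dimension $\binom{p+1}2-9\geq12$.
\end{remark}

\end{document}
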